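\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\Gr}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\wid}{\mathfrak{w}}
\newcommand{\rate}{\mathfrak{r}}
\newcommand{\rok}{h^{\mathrm{Rok}}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
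\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Embedding Bernoulli Shifts in Subshifts of Positive Breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn showed that a subshift $X\subseteq k^\Gr$ whose forbidden patterns are sparse enough for the Lov\'asz Local Lemma supports a factor of a Bernoulli shift, and that its width and sofic entropy are at least a parameter $\br(X)$ called its breadth. We show that the factor map can be replaced by an isomorphism. For every countably infinite group $\Gr$ and every $0<h<\br(X)$, there is a free minimal subshift $X'\subseteq X$ of pointwise width at least $h$ that carries an isomorphic copy of a Bernoulli shift of base entropy at least $h$. If $\Gr$ is nonamenable, then $X'$ also carries a copy of every free ergodic action with Rokhlin entropy in $(0,h]$. The latter statement fails for every amenable group. Our results hold under a weaker hypothesis, due to Rosenfeld, and with a larger entropy bound.
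\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite group $\Gr$, with identity $\one$, and an integer $k\geq2$, which also stands for the alphabet $\{0,\dots,k-1\}$. Logarithms are to base $2$ unless another base is shown. For any set $A$, the group acts on $A^\Gr$ by the \emph{shifts} $(\gamma\cdot x)(\delta)\defeq x(\delta\gamma)$, and on the right by $(x\cdot\gamma)(\delta)\defeq x(\gamma\delta)$. When $A$ is finite, closed shift-invariant subsets of $A^\Gr$ are called \emph{subshifts}. A subshift is \emph{free} if no $\gamma\neq\one$ fixes any of its points, and \emph{minimal} if it is nonempty and all its orbits are dense.

Every $\Gr$ has a nonempty free subshift, by a theorem of Gao, Jackson, and Seward \cite{GJS}. Seward and Tucker-Drob \cite{ST} found free subshifts with invariant measures, and Aubrun, Barbieri, and Thomass\'e \cite{ABT} brought the Lov\'asz Local Lemma (LLL) into the subject. Bernshteyn \cite{Ber} then used the LLL to prove a general result about the size of subshifts. It involves the \emph{breadth} $\br(X)$, which is large when $X$ is defined by few forbidden patterns, and the \emph{pointwise width} $\wid^\ast(X)$, which bounds the Hausdorff dimension of every orbit closure from below. Both are recalled in \S\ref{subsec:width}.

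\begin{theo}[{Bernshteyn \cite[Theorem 3.4]{Ber}}]\label{theo:old}
Let $X\subseteq k^\Gr$ be a subshift and let $0<h<\br(X)$. Then some nonempty subshift $X'\subseteq X$ has pointwise width at least $h$, has entropy at least $h$ with respect to every sofic approximation to $\Gr$, and supports a factor of the Bernoulli shift $[0,1]^\Gr$.
\end{theo}

This theorem does not identify the invariant measure it produces, nor does it bound the entropy of that measure. Say that a probability measure-preserving action $\Gr\curvearrowright(Z,\nu)$ \emph{embeds} in a subshift $X$ if it is isomorphic to $\Gr\curvearrowright(X,\mu)$ for some invariant measure $\mu$.

\begin{ques}\label{ques:main}
Which actions embed in every subshift of breadth greater than $h$? In particular, does such a subshift carry a Bernoulli shift of base entropy at least $h$?
\end{ques}

For the full shift, embedding is the subject of Krieger's generator theorem \cite{Kri}, which Seward \cite{SewI} extended to all countable groups: a free ergodic action embeds in $k^\Gr$ as soon as its Rokhlin entropy is less than $\log k$. Embedding theorems for subshifts with specification-like properties are due to Chandgotia and Meyerovitch \cite{CM} for $\mathbb Z^d$ and to Downarowicz, Weiss, Wi\k{e}cek, and Zhang \cite{DWWZ} for amenable groups. They code on large F{\o}lner tiles and discard the boundaries, a method that is unavailable without amenability. We prove the following.

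\begin{theo}\label{theo:corl}
Let $X\subseteq k^\Gr$ be a subshift and let $0<h<\br(X)$. Then there is a free minimal subshift $X'\subseteq X$ such that:
\begin{enumerate}
\item $\wid^\ast(X')\geq h$;
\item a Bernoulli shift of base entropy at least $h$ embeds in $X'$;
\item if $\Gr$ is nonamenable, then every free ergodic action with Rokhlin entropy in $(0,h]$ embeds in $X'$.
\end{enumerate}
\end{theo}

Part (ii) implies the last two conclusions of Theorem~\ref{theo:old}, by Bowen's computation of the sofic entropy of Bernoulli shifts \cite{BowSofic} and the variational principle of Kerr and Li \cite{KL}. It also expresses the largeness of $X'$ in a way that does not require $\Gr$ to be sofic. Part (iii) is false for every amenable group, and in general it does not extend to entropy zero (see \S\ref{subsec:limits}). Weiss \cite{Wei} and Elek \cite{Ele} constructed minimal systems that carry all free ergodic actions. Here the minimal system must be found inside a subshift given in advance.

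Our main result, Theorem~\ref{theo:main}, is stronger than Theorem~\ref{theo:corl} in three ways. First, it only assumes the condition
\[
\beta\Big(1+\sum_{\phi\in\Phi}|\phi|\beta^{-|\phi|}\Big)<k
\]
on the set $\Phi$ of forbidden patterns, under which Rosenfeld \cite{Ros} obtained topological entropy at least $\log\beta$ for amenable $\Gr$. Second, it replaces the entropy bound $\log\beta$ by the larger number $\log k-\log(1+\sum_\phi\beta^{-|\phi|})$, in which the factors $|\phi|$ no longer appear. Third, $X'$ can be made minimal along each of countably many prescribed infinite subsets of $\Gr$. The existence of a free subshift with this last property is a recent theorem of Bernshteyn and Frisch \cite{BF}.

The proof turns the Moser--Tardos algorithm \cite{MT} into an encoder. We feed it a message, masked by auxiliary random symbols. The algorithm destroys information whenever it resamples a forbidden pattern, but, as in Moser's entropy compression argument \cite{Mos}, what is destroyed can be restored from a short record. We switch the sites on gradually and append each record to the unread part of the message. This is a form of the bits-back idea from coding theory \cite{HvC}. In addition, the algorithm leaves a positive density of sites at which either of two letters may be used. The decoder does not know where these sites are, which is the situation studied by Kuznetsov and Tsybakov \cite{KT}, and we show that they can still store any function of small entropy exactly. When $\Gr$ is nonamenable, a theorem of Bowen \cite{Bow} produces all the auxiliary randomness from one such function. Minimality is obtained by applying the algorithm repeatedly to its own input.

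\section{Preliminaries}

\subsection{Basic definitions and notation}

Elements of $\Gr$ are also called \emph{sites}. A \emph{pattern} is a function $\phi$ from a nonempty finite subset of $\Gr$ to $k$. We identify functions with their graphs, so $|\phi|=|\dom\phi|$. A set $\Phi$ of patterns defines the subshift
\[
X_\Phi\defeq\{x\in k^\Gr:\phi\not\subset\gamma\cdot x\text{ for all }\phi\in\Phi\text{ and }\gamma\in\Gr\}.
\]
Let $\cL$ be the set of subsets of $k$ of size one or two, which we call \emph{lists}. A pattern, or a point of $k^\Gr$, \emph{fits} $y\in\cL^\Gr$ if its value at each site $\gamma$ of its domain belongs to $y(\gamma)$. Let $Y_\Phi\subseteq\cL^\Gr$ be the subshift of those $y$ such that no $\phi\in\Phi$ fits any shift of $y$.

\subsection{Width and breadth}\label{subsec:width}

We restate the definitions from \cite{Ber} in terms of patterns. The \emph{width} $\wid(X)$ of a closed set $X\subseteq k^\Gr$ is the infimum of those $h\geq 0$ for which there is a finite set $\Psi$ of patterns with $\sum_{\psi\in\Psi}2^{-h|\psi|}\leq1$ such that each point of $X$ extends a member of $\Psi$. The \emph{pointwise width} $\wid^\ast(X)$ is the infimum of the widths of the sets $\overline{\Gr\cdot x}$ and $\overline{x\cdot\Gr}$ over $x\in X$. The \emph{breadth} $\br(X)$ is the supremum of $\log\beta$ over all $\beta>1$ and all $\Phi$ such that $X_\Phi\subseteq X$ and
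\begin{equation}\label{eq:breadth}
\beta\prod_{\phi\in\Phi}\big(1-\beta^{-|\phi|}\big)^{-|\phi|}<k.
\end{equation}
If there are none, then $\br(X)\defeq0$.

\subsection{Measure-preserving actions and entropy}

An \emph{action} is a measure-preserving action of $\Gr$ on a standard probability space $(Z,\nu)$. Functions on $Z$ are measurable, and in this setting null sets are ignored. A \emph{factor} is an invariant $\sigma$-algebra, and it is \emph{free} if the corresponding quotient action is essentially free. Free factors are nonatomic. We write $\sigma(f,g,\dots)$ for the smallest \emph{factor} with respect to which $f,g,\dots$ are measurable.

A function $f\colon Z\to A$ determines the equivariant map $\pi_f\colon Z\to A^\Gr$ with $\pi_f(z)(\gamma)\defeq f(\gamma\cdot z)$. We call $f$ \emph{i.i.d.} if the coordinates of $\pi_f$ are independent. The action embeds in $X\subseteq k^\Gr$ exactly when some $s\colon Z\to k$ generates the whole $\sigma$-algebra and satisfies $\pi_s\in X$ almost surely.

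Shannon entropy is denoted by $H$. The \emph{Rokhlin entropy} $\rok(Z\mid\cF)$ relative to a factor $\cF$ is the infimum of $H(f\mid\cF)$ over the countably valued $f$ for which $\cF\vee\sigma(f)$ is the whole $\sigma$-algebra. For trivial $\cF$ we write $\rok(Z)$. We use three results from the literature.

\begin{theo}[Ornstein--Weiss \cite{OW}]\label{theo:OW}
If $\Gr$ is amenable, then every free factor of a Bernoulli shift is isomorphic to a Bernoulli shift.
\end{theo}

\begin{theo}[Bowen \cite{Bow}]\label{theo:Bowen}
If $\Gr$ is nonamenable, then every nontrivial Bernoulli shift factors onto every Bernoulli shift, including $[0,1]^\Gr$ with the product of Lebesgue measures.
\end{theo}

\begin{theo}[Seward]\label{theo:Seward}
Let $\Gr\curvearrowright(Z,\nu)$ be free and ergodic, let $\cF$ be a factor, and let $q$ be a finite probability vector.
\begin{enumerate}
\item \cite{SewI} If $H(q)>\rok(Z\mid\cF)$, then $\cF\vee\sigma(f)$ is the whole $\sigma$-algebra for some $f$ with distribution $q$.
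\item \cite{SewSinai} If $H(q)<\rok(Z\mid\cF)$, then there is an i.i.d. function $b$ with distribution $q$ such that $\sigma(b)$ is independent of $\cF$.
\end{enumerate}
\end{theo}

Theorem~\ref{theo:Seward} is needed only for part (iii) of Theorems~\ref{theo:corl} and~\ref{theo:main}.

\section{Main definitions and results}

\subsection{Admissible pairs and their rate}

Let $\Phi$ be a set of patterns and let $\beta>1$. We call the pair $(\Phi,\beta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\beta(1+W)<k,\qquad\text{where}\qquad W\defeq\sum_{\phi\in\Phi}|\phi|\beta^{-|\phi|}.
\end{equation}
The \emph{rate} of an admissible pair is
\[
\rate(\Phi,\beta)\defeq\log k-\log\Big(1+\sum_{\phi\in\Phi}\beta^{-|\phi|}\Big).
\]
By \eqref{eq:adm}, we always have $\rate(\Phi,\beta)>\log\beta$.

\subsection{The main result}

\begin{theo}\label{theo:main}
Let $(\Phi,\beta)$ be admissible, let $0<h<\rate(\Phi,\beta)$, and let $\cS$ be a countable family of infinite subsets of $\Gr$. Then there is a free minimal subshift $X'\subseteq X_\Phi$ such that:
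\begin{enumerate}
\item $\wid^\ast(X')\geq\log\beta$;
\item a Bernoulli shift of base entropy at least $h$ embeds in $X'$;
\item if $\Gr$ is nonamenable, then every free ergodic action with $0<\rok(Z)\leq h$ embeds in $X'$, and so does every ergodic action with $\rok(Z)=0$ that has a nontrivial Bernoulli factor;
\item $S\cdot x$ is dense in $X'$ for all $x\in X'$ and $S\in\cS$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:corl}]
Choose $\Phi$ and $\beta>2^h$ satisfying \eqref{eq:breadth} with $X_\Phi\subseteq X$. The product in \eqref{eq:breadth} is at least $1+W$, so $(\Phi,\beta)$ is admissible. Since $h<\log\beta<\rate(\Phi,\beta)$, Theorem~\ref{theo:main} applies.
\end{proof}

\subsection{The limits of the theorem}\label{subsec:limits}

The rate is optimal to first order. Indeed, let $\Gr=\mathbb Z$ and let $\Phi$ consist of the word $0^{n-1}1$. This word does not overlap itself, so the words avoiding it have generating function $1/(1-kt+t^n)$. Hence the entropy of $X_\Phi$ is $\log k-(1+o(1))k^{-n}\log e$ as $n\to\infty$. The rate has the same expansion for $\beta=k-k^{-n/2}$, which is admissible for large $n$. By contrast, every admissible $\beta$ satisfies $\log\beta<\log k-\log(1+nk^{-n})$.

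The next observation explains the restrictions in part (iii). It is in the spirit of constructions of Rumyantsev and Ushakov \cite{RU} and Bernshteyn \cite{BerMeas} that use Kolmogorov complexity.

\begin{prop}\label{prop:limits}
For every $0<h<\log k$, there is a subshift $X\subseteq k^\Gr$ with $\br(X)>h$ such that, for every invariant measure $\mu$ on $X$ and every finite $F\subset\Gr$, the marginal $\mu_F$ of $\mu$ on $k^F$ satisfies $H(\mu_F)\geq h|F|$.
\end{prop}

\begin{proof}
Fix $2^h<\beta<k$. Let $F\neq\varnothing$ be finite and let $q$ be a positive rational probability vector on $k^F$. Choose $\gamma_1,\dots,\gamma_n$ with the sets $F\gamma_i$ disjoint, and forbid the patterns on $\bigcup_iF\gamma_i$ that force $\prod_iq((\gamma_i\cdot x)|_F)\geq2^{-hn|F|}$. There are at most $2^{hn|F|}$ of them, each of size $n|F|$, so their contribution to the product in \eqref{eq:breadth} tends to $1$ as $n\to\infty$. Do this for all the countably many pairs $(F,q)$, with $n=n(F,q)$ so large that \eqref{eq:breadth} holds. An invariant measure on the resulting subshift satisfies $\int-\log q\,d\mu_F\geq h|F|$. Now let $q\to\mu_F$.
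\end{proof}

If $\Gr$ is amenable, then no action of entropy less than $h$ embeds in this $X$. Thus Theorem~\ref{theo:corl}(iii) characterizes nonamenability. If $\Gr$ is residually finite, then a free odometer, which has Rokhlin entropy zero, does not even map equivariantly to $X$. To see this, take $F$ to be a large subset of a deep subgroup in the chain of normal subgroups defining the odometer, which makes $H(\mu_F)/|F|$ small. Two cases of Question~\ref{ques:main} are left open here: non-Bernoulli actions of amenable groups whose entropy is at least $h$, and zero entropy actions of nonamenable groups without Bernoulli factors.

\section{Proof of Theorem~\ref{theo:main}}

\subsection{The main lemmas}

The proof rests on four lemmas. The first disposes of freeness and pointwise width.

\begin{lemma}\label{lemma:normal}
It suffices to prove Theorem~\ref{theo:main} when $\beta>k/2$, the subshift $X_\Phi$ is free, and $\wid^\ast(X_\Phi)\geq\log\beta$.
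\end{lemma}

Let $L$ be a function from $Z$ to the nonempty subsets of $k$. A \emph{selection} of $L$ is a function $s\colon Z\to k$ with $s(z)\in L(z)$ for almost all $z$. In the second lemma, $L$ need not be $\cF$-measurable.

\begin{lemma}\label{lemma:storage}
Let $\Gr\curvearrowright(Z,\nu)$ be ergodic, let $\cF$ be a free factor, and let $L$ be as above. Let $f_0,f_1,\dots$ be a finite or infinite sequence of countably valued functions with
\[
\sum_jH\big(f_j\mid\cF\vee\sigma(f_0,\dots,f_{j-1})\big)<\int\log|L|\,d\nu.
\]
Then $L$ has a selection $s$ such that every $f_j$ is $\cF\vee\sigma(s)$-measurable.
\end{lemma}

The other two lemmas need some definitions. Let $(\Omega,p)$ be a standard probability space and put $\PP\defeq p^\Gr$. A Borel function on $\Omega^\Gr$ is \emph{local} if it depends on finitely many coordinates. A \emph{local event} is a Borel set $B\subseteq\Omega^\Gr$ together with a nonempty finite set $D(B)$ of coordinates that determine it, called its \emph{domain}. For $\tau>0$, the \emph{$\tau$-cost} of $B$ is $\PP(B)e^{\tau|D(B)|}$. The \emph{$\tau$-content} $c_\tau(E)$ of a set $E$ is the infimum of the total $\tau$-costs of countable covers of $E$ by local events. It is a shift-invariant outer measure, it dominates $\PP$, and it is nondecreasing in $\tau$. A Borel function is \emph{$\tau$-quasilocal} if it agrees with local functions outside sets of arbitrarily small $\tau$-content.

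With $\beta$ fixed, a \emph{sampler} for a subshift $Y\subseteq\cL^\Gr$ is a Borel function $L\colon\Omega^\Gr\to\cL$ such that, for some $\tau>0$,
\begin{equation}\label{eq:sampler}
L\text{ is $\tau$-quasilocal},\quad c_\tau(\pi_L\notin Y)=0,\quad c_\tau(\psi\text{ fits }\pi_L)\leq\beta^{-|\psi|}\ \text{ for all patterns }\psi.
\end{equation}
These properties persist if $\tau$ is decreased or if $\Omega$ is multiplied by another probability space. The third lemma is the core of the argument.

\begin{lemma}\label{lemma:encoding}
Let $(\Phi,\beta)$ be admissible, with $\beta>k/2$, and let $h<\rate(\Phi,\beta)$. There is $\kappa>0$ such that, for every $\epsilon>0$, some sampler $L\colon\Omega^\Gr\to\cL$ for $Y_\Phi$ satisfies $\PP(|L|=2)\geq\kappa$ and has the following property.

Let $\Gr\curvearrowright(Z,\nu)$ be ergodic, let $m$ be a finitely valued function with $H(m)\leq h$, and let $R\colon Z\to[0,1]$ be a uniformly distributed i.i.d. function with $\sigma(R)$ independent of $\sigma(m)$. Then there are $\sigma(m,R)$-measurable functions $\omega\colon Z\to\Omega$ and $g\colon Z\to k$ such that $\omega$ is i.i.d. with distribution $p$, $\nu(g\neq0)<\epsilon$, and $m$ is $\sigma(R,g,s)$-measurable for every selection $s$ of $L\circ\pi_\omega$.
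\end{lemma}

\begin{lemma}\label{lemma:minimal}
Let $L\colon\Omega^\Gr\to\cL$ be a sampler for $Y_\Phi$ and let $\epsilon>0$. There are a Borel function $L'\colon(\Omega\times[0,1])^\Gr\to\cL$ and a minimal subshift $X'\subseteq X_\Phi$ satisfying Theorem~\ref{theo:main}(iv) such that $\PP(L'\neq L)<\epsilon$, each pattern $\psi$ fits $\pi_{L'}$ with probability at most $\beta^{-|\psi|}$, and almost surely every $x\in k^\Gr$ that fits $\pi_{L'}$ belongs to $X'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Make the assumptions of Lemma~\ref{lemma:normal}. Fix $h<h'<\rate(\Phi,\beta)$, take $\kappa$ from Lemma~\ref{lemma:encoding} applied to $h'$, and put $\eta\defeq\min\{\kappa,h'-h\}/5$. Choose $\epsilon<\eta/2$ so small that a function with at most $k+1$ values that is constant outside a set of measure $2\epsilon$ has entropy less than $\eta$. Take $L$ from Lemma~\ref{lemma:encoding}, and then $L'$ and $X'$ from Lemma~\ref{lemma:minimal}. It remains to prove (ii) and (iii) for this $X'$.

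Consider any $Z$, $m$, and $R$ as in Lemma~\ref{lemma:encoding}, with $H(m)\leq h'$. Split the digits of $R$ into three uniformly distributed functions $R_1,R_2,R_3$. Apply Lemma~\ref{lemma:encoding} with $R_1$ to obtain $\omega$ and $g$, and put
\[
L_0\defeq L\circ\pi_\omega,\qquad L_1\defeq L'\circ\pi_{(\omega,R_2)}.
\]
Use $R_3$ to choose a uniformly random element $s_1$ of $L_1$. Thus $L_1$ and $s_1$ are measurable with respect to the Bernoulli factor $\sigma(\omega,R_2,R_3)$.

Since $\nu(|L_1|=2)>0$, for each $\gamma\neq\one$ there are arbitrarily large patterns $\psi_\gamma$ with $\psi_\gamma(\one)\neq\psi_\gamma(\gamma)$ that fit $\pi_{L_1}$ with positive probability. Choose them so that $\sum_\gamma|\psi_\gamma|\beta^{-|\psi_\gamma|}<\epsilon$. The event $M_\gamma\defeq\{\psi_\gamma\subset\pi_{s_1}\}$ has positive measure and is disjoint from $\gamma^{-1}\cdot M_\gamma$. Let $\cF$ be the factor generated by these events.

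We check that $\cF$ is free. Let $\gamma\neq\one$, and let $A$ be the set of points whose images in this factor are fixed by $\gamma$. Choose distinct elements $\delta_n$ so that the conjugates $\delta_n\gamma\delta_n^{-1}$ are either all equal to some $\gamma'$ or pairwise distinct. In the second case put $\gamma'\defeq\gamma$. Let $M\defeq M_{\gamma'}$ and
\[
A_n\defeq\{z:\delta_n\cdot z\in M\text{ and }\delta_n\gamma\cdot z\notin M\}.
\]
Then $A_n\cap A=\varnothing$, and $\nu(A_n)$ tends to one of the positive numbers $\nu(M)$ and $\nu(M)(1-\nu(M))$. Approximating $A$ and $M$ by local events in the Bernoulli factor shows that $\nu(A\cap A_n)-\nu(A)\nu(A_n)\to0$. Hence $\nu(A)=0$.

Define $L_2\defeq\{s_1\}$ if $\one$ lies in the domain of a shift of some $\psi_\gamma$ that fits $\pi_{L_1}$, and $L_2\defeq L_1$ otherwise. Then $\nu(L_2\neq L_0)<2\epsilon$, so
\begin{equation}\label{eq:room}
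\int\log|L_2|\,d\nu>\kappa-2\epsilon>4\eta.
\end{equation}
Every selection $s$ of $L_2$ satisfies $\{\psi_\gamma\subset\pi_s\}=M_\gamma$ for all $\gamma$. Let $g'$ equal $\min L_0$ where $L_2\neq L_0$ and a blank symbol elsewhere. Then $H(g),H(g')<\eta$, and $s$ and $g'$ together determine a selection of $L_0$. Consequently,
\begin{equation}\label{eq:decode}
\cF\subseteq\sigma(s)\quad\text{and}\quad\sigma(m)\subseteq\sigma(R,g,g',s)\qquad\text{for every selection $s$ of $L_2$.}
\end{equation}
Moreover, $\pi_s\in X'$ almost surely for every such $s$.

Suppose that $\Gr$ is amenable. Let $Z$ be the Bernoulli shift generated by independent i.i.d. functions $m$ and $R$, with $H(m)=h'$. The Kolmogorov--Sinai entropy of $\sigma(m)$ relative to $\sigma(R)$ is $h'$, so by \eqref{eq:decode} the factor $\sigma(s_1)$ is free and has entropy at least $h'-2\eta\geq h$. Theorem~\ref{theo:OW} gives (ii).

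Now suppose that $\Gr$ is nonamenable. We claim that an ergodic action $Z$ embeds in $X'$ whenever it is generated by finitely valued functions $m$, $b$, $f$ such that
\begin{equation}\label{eq:triple}
H(m)\leq h',\quad 0<H(b)<\eta,\quad H(f)<\eta,\quad b\text{ is i.i.d.},\quad\sigma(b)\text{ is independent of }\sigma(m).
\end{equation}
Indeed, Theorem~\ref{theo:Bowen} provides a $\sigma(b)$-measurable $R$ to which the construction above applies. By \eqref{eq:room} and Lemma~\ref{lemma:storage}, there is a selection $s$ of $L_2$ such that $(b,f,g,g')$ is $\cF\vee\sigma(s)$-measurable. By \eqref{eq:decode}, the factor $\sigma(s)$ contains $\cF$. It therefore determines $b$, $f$, $g$, and $g'$, then $R$, and finally $m$. This proves the claim.

For (ii), take the Bernoulli shift generated by independent i.i.d. functions $m$ and $b$ with $H(m)=h$ and $0<H(b)<\eta$, and let $f$ be constant.

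For (iii), first let $0<\rok(Z)\leq h$. Theorem~\ref{theo:Seward}(i), applied to a product of two probability vectors, gives a generating pair $(m,f)$ with $H(m)<\rok(Z)$ and $H(f)<\eta$. We have $\rok(Z\mid\sigma(m))>0$, since otherwise the same theorem would extend $m$ to a generator of entropy less than $\rok(Z)$. Theorem~\ref{theo:Seward}(ii) now supplies $b$ as in \eqref{eq:triple}. Finally, if $\rok(Z)=0$ and $Z$ has a nontrivial Bernoulli factor, then $Z$ is free. In this case take $m$ constant, $f$ from Theorem~\ref{theo:Seward}(i), and $b$ from Theorem~\ref{theo:Bowen}.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:normal}}

Suppose that $j$ letters are forbidden by patterns of size one. Delete these letters and all patterns that use them, leaving a set $\Phi'$ over $k'=k-j$ letters. This changes neither the subshift nor the widths of its subsets, and $(\Phi',\beta)$ is admissible over the new alphabet. The rate does not decrease: with $w\defeq\sum_{\phi\in\Phi'}\beta^{-|\phi|}$, we have $\beta<k'/(1+w)$, and hence
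\[
2^{\rate(\Phi,\beta)}\leq\frac{k'+j}{1+w+j/\beta}\leq\frac{k'}{1+w}.
\]
So assume that there are no patterns of size one.

Increasing $\beta$ only strengthens the theorem, and we claim that it can be increased until $\beta>\max\{k/2,\sqrt k\}$. If all patterns have size at least $n$, write \eqref{eq:adm} as
\[
\sum_{\phi\in\Phi}|\phi|\beta^{n-|\phi|}<\beta^{n-1}(k-\beta).
\]
The left side is nonincreasing in $\beta$ and the right side increases up to $k(1-1/n)$, so we may assume $\beta>k(1-1/n)$. With $n=2$ this gives $\beta>k/2$, which suffices for $k\geq4$. For $k=2$, patterns of size $2$ or $3$ violate \eqref{eq:adm}, and we get $\beta>3/2$. For $k=3$ we get $\beta>2$, unless there is a pattern of size $2$. In that case there is only one, and the remaining patterns satisfy
\[
\sum|\phi|\beta^{1-|\phi|}<3-\beta-2/\beta<1/5.
\]
If $\beta\leq\sqrt3$, they must all have size at least $7$. Since $\beta^6(3-\beta-2/\beta)$ increases on $[1,7/4]$, we may replace $\beta$ by $7/4>\sqrt3$.

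The rest is the argument of \cite[\S4.2]{Ber}. Let $\Psi$ be a finite set of patterns with $\theta\defeq\sum_{\psi\in\Psi}\beta^{-|\psi|}<1$. Take $n$ left shifts of $\Psi$ supported on disjoint sets, and form all unions of one pattern from each. These unions contribute $O(n\theta^n)$ to $W$. Do the same with right shifts. There are countably many sets $\Psi$, so we can choose $n=n(\Psi)$ and add all these unions to $\Phi$ while keeping the pair admissible and its rate above $h$. Now no such $\Psi$ covers the left or the right orbit of a point of $X_\Phi$, and so $\wid^\ast(X_\Phi)\geq\log\beta$. If $\gamma\cdot x=x$ with $\gamma\neq\one$, then the $k$ constant patterns on $\{\one,\gamma\}$ cover $x\cdot\Gr$. Since $k\beta^{-2}<1$, this cannot happen in $X_\Phi$. \qed

\subsection{Proof of Lemma~\ref{lemma:storage}}

As in Seward's proof of his generator theorem \cite{SewI}, finite pieces of orbits take the place of F{\o}lner sets. An \emph{$\cF$-map} is a bijection between two sets in $\cF$ that has the form $z\mapsto c(z)\cdot z$, with $c$ an $\cF$-measurable function into $\Gr$. Such maps preserve $\nu$. By ergodicity and the usual exhaustion argument, any two sets in $\cF$ of equal measure are related by an $\cF$-map. An \emph{$\cF$-tower} of height $n$ consists of a base $B\in\cF$ and $\cF$-maps $\theta_1,\dots,\theta_n$ on $B$ whose images partition $Z$. Its \emph{columns} are the sequences $(\theta_1z,\dots,\theta_nz)$ for $z\in B$.

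\begin{claim}\label{claim:tower}
For every bounded $a\colon Z\to\mathbb R^d$, there are $\cF$-towers of heights $1,2,4,\dots$ whose column averages of $a$ converge in probability to $\int a\,d\nu$.
\end{claim}

\begin{proof}
Assume $\int a\,d\nu=0$. Given a tower with base $B$, let $\bar a\colon B\to\mathbb R^d$ be the column average. Norms are taken in $L^2$ of the normalized measure $\nu_B$. It suffices to double the height while multiplying $\|\bar a\|^2$ by at most $5/6$.

Let $G$ be the group of $\cF$-maps of $B$ onto itself. As $\cF$ is free, for $\gamma\neq\one$ the set $B\cap\gamma^{-1}\cdot B$ is a countable union of sets $C\in\cF$ with $C\cap\gamma\cdot C=\varnothing$, and the involutions that exchange $C$ and $\gamma\cdot C$ belong to $G$. Hence $G$ acts ergodically on $(B,\nu_B)$. The element of least norm in the closed convex hull of the $G$-orbit of $\bar a$ is invariant and has mean zero, so it is zero. Therefore $\|\bar a\circ\theta-\bar a\|^2\geq\|\bar a\|^2$ for some $\theta\in G$.

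The points moved by $\theta$ can be split into three sets $C\in\cF$ with $C\cap\theta C=\varnothing$. For one of them, $\int_C|\bar a\circ\theta-\bar a|^2\,d\nu_B\geq\|\bar a\|^2/3$. Extend $\theta|_C$ to an $\cF$-map $\theta'$ from one half $B'$ of $B$ onto the other half, and join the column over each $z\in B'$ to the column over $\theta'z$. The squared norm of the new column average is
\[
\|\bar a\|^2-\frac12\int_{B'}|\bar a\circ\theta'-\bar a|^2\,d\nu_B\leq\frac56\|\bar a\|^2.\qedhere
\]
\end{proof}

For $Y\in\cF$, let $L_Y$ equal $L$ on $Y$ and $\{0\}$ elsewhere, and put $\lambda(Y)\defeq\int_Y\log|L|\,d\nu$. The measure $\lambda$ on $\cF$ is nonatomic.

\begin{claim}\label{claim:approx}
Let $Y\in\cF$, let $f$ be finitely valued with $H(f\mid\cF)<\lambda(Y)$, and let $\epsilon>0$. Then there are a selection $s$ of $L_Y$ and an $\cF\vee\sigma(s)$-measurable $f'$ with $\nu(f\neq f')<\epsilon$.
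\end{claim}

\begin{proof}
Choose a finitely valued $\cF$-measurable $v$ and numbers $a,a'$ with $H(f\mid v)<a<a'<\lambda(Y)$. Apply Claim~\ref{claim:tower} to $\log|L_Y|$ and the conditional information function of $f$ given $v$. We obtain towers of arbitrarily large height $n$ in which more than a $(1-\epsilon)$-fraction of the columns have two properties. First, the $f$-word of the column has conditional probability at least $2^{-an}$ given the $v$-word, in the product measure. It thus belongs to a set of at most $2^{an}$ words determined by the $v$-word. Second, the box $\prod_iL_Y(\theta_iz)\sub\seteq k^n$ has at least $2^{a'n}$ elements.

Let $K\defeq\lceil2^{an}\rceil$. There are at most $2^{kn}$ boxes, so a uniformly random map $\chi\colon k^n\to K$ is onto when restricted to each box of size at least $2^{a'n}$, except with probability at most $2^{kn}K\exp(-2^{a'n}/K)$. This is less than $1$ for large $n$. Fix such a $\chi$. On each good column, choose the $s$-word in the box so that $\chi$ maps it to the index of the $f$-word in its set. Then the $f$-word can be read off from the $s$-word and the $v$-word.
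\end{proof}

We first prove the lemma for a single function $f$. Partition $Z$ into sets $Y_0,Y_1,\dots\in\cF$ with $\lambda(Y_n)>0$ for all $n$ and $\lambda(Y_0)>H(f\mid\cF)$. We choose selections $s_n$ of $L_{Y_n}$ so that
\[
H(f\mid\cF_n)<\lambda(Y_n),\qquad\text{where}\qquad\cF_n\defeq\cF\vee\sigma(s_0,\dots,s_{n-1}).
\]
Given this for $n$, take a finitely valued truncation $\hat f$ of $f$ such that the entropy of $f$ given $\cF$ and $\hat f$ is less than $\lambda(Y_{n+1})/2$. Apply Claim~\ref{claim:approx} to $\cF_n$, $Y_n$, and $\hat f$. If $\epsilon$ is small enough, Fano's inequality gives $H(\hat f\mid\cF_{n+1})<\lambda(Y_{n+1})/2$, which completes the step. The selection $s$ that equals $s_n$ on $Y_n$ satisfies $\cF_n\subseteq\cF\vee\sigma(s)$ for all $n$. Since $\lambda(Y_n)\to0$, the function $f$ is $\cF\vee\sigma(s)$-measurable.

For a sequence $(f_j)$, partition $Z$ into sets $Z_j\in\cF$ such that $\lambda(Z_j)$ exceeds the $j$th term of the sum. Apply the case of one function to $f_j$, $L_{Z_j}$, and $\cF\vee\sigma(f_0,\dots,f_{j-1})$, and glue the selections together. Induction on $j$ shows that each $f_j$ is recovered. \qed

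\subsection{The Moser--Tardos algorithm}\label{subsec:MT}

We need the algorithm of \cite{MT} with estimates in content rather than probability. The witness trees below are counted as in Pegden's refinement \cite{Peg}; for measurable versions of the algorithm, see \cite{BerMeas}.

Let $(A,q)$ be a standard probability space and let $B_0,B_1,\dots$ be a finite or infinite sequence of local events in $A^\Gr$. Let $\tau>0$, and let $w_i\geq0$ be weights with $W\defeq\sum_i|D(B_i)|w_i<\infty$. For a local event $B$, put
\[
\Lambda(B)\defeq q^\Gr(B)\big(e^\tau(1+W)\big)^{|D(B)|}.
\]
A \emph{constraint} is a pair $(i,\gamma)$, regarded as the local event $\gamma^{-1}\cdot B_i$ with domain $D(B_i)\gamma$ and weight $w_i$. The weights of the constraints through any given site add up to $W$.

The input of the algorithm is a point of $\Omega^\Gr$, where $\Omega\defeq[0,1)\times A^\N$ carries the product measure. It gives each site $\gamma$ a \emph{label} $u(\gamma)$ and a \emph{stack} of \emph{entries} in $A$. The algorithm has $N$ \emph{phases}, each with rounds $0,1,2,\dots$. In round $0$ of phase $t$, the sites of
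\[
V_t\defeq\{\gamma:(t-1)/N\leq u(\gamma)<t/N\}
\]
become \emph{active} and show their first entries. A constraint is \emph{violated} if all its sites are active and the entries they show lie in its event. In each round $j\geq1$, we order the violated constraints lexicographically by $(i,u(\gamma))$ and greedily choose a maximal family with disjoint domains. The chosen constraints \emph{fire}, that is, each of their sites discards its entry and shows the next one.

\begin{prop}\label{prop:MT}
Suppose that $\Lambda(B_i)\leq w_i$ for all $i$. Outside an invariant Borel set of $\tau$-content zero, the algorithm is well defined and each site discards finitely many entries. Let $\rho\colon\Omega^\Gr\to A^\Gr$ give the final entries (the first entries on the exceptional set). Then:
\begin{enumerate}
\item $\rho(\cdot)(\one)$ is $\tau$-quasilocal;
\item $c_\tau(\rho^{-1}B_i)=0$ for all $i$, and $c_\tau(\rho^{-1}B)\leq\Lambda(B)$ for every local event $B$;
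\item the expected number of firings through $\one$ is at most $W$ in total, and at most $W/(\tau N)$ in each phase.
\end{enumerate}
\end{prop}

\begin{proof}
Ties between labels have content zero. Fix a constraint $(i,\gamma)$, and consider sequences of $n$ constraints that start with it, in which consecutive domains meet and the lexicographic order decreases. There are at most $C^n$ candidates, with $C$ depending on $i$. Each requires that $\lceil n/(i+1)\rceil$ prescribed labels be in decreasing order. The content of the event that such a sequence exists is therefore at most
\begin{equation}\label{eq:chains}
(Ce^\tau)^n/\lceil n/(i+1)\rceil!\ \longrightarrow\ 0.
\end{equation}
Thus the greedy choices are well defined outside a set of content zero.

A \emph{tree for} a local event $B$ is a finite rooted tree whose root is labeled $B$ and whose other nodes are labeled by constraints, in which each node has at most one child \emph{at} each site of its domain, and the domain of that child contains the site. Its cost is the product of the $\tau$-costs of its labels. By induction on the height, the trees for $B$ have total cost at most $\Lambda(B)$.

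We analyze the phases in order, assuming that the earlier ones have stabilized at every site. Suppose that at some moment the entries shown on $D(B)$ lie in $B$. Start with a root labeled $B$. From each node, and for each site of its domain, draw an arrow to the preceding firing through that site, if there is one. This generates a finite acyclic digraph, by K\"onig's lemma. Define the depth of a node as the length of the longest path to it from the root. Keeping, for each non-root node, one arrow from a node of depth one less gives a tree $T$ for $B$, which we say \emph{appears}.

If a node contains a site $\gamma$, then all earlier firings through $\gamma$ are nodes, and they are exactly the deeper nodes through $\gamma$. Hence $T$ determines the position of the entry that each node sees in the stack of each of its sites, and no entry is seen twice. So $T$ can only appear on a local event $C_T$ that is independent of the labels $u$, whose domain is the union of the domains of the nodes, and whose probability is the product of their probabilities. The $\tau$-cost of $C_T$ is at most the cost of $T$. In particular, the event that $B$ ever holds has content at most $\Lambda(B)$.

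By maximality, a constraint that is violated after round $j\geq1$ meets one that fired in round $j$, and so its tree has more than $j$ nodes. The trees for constraints through $\one$ have total cost at most $W$. Hence the event that some constraint through $\one$ is violated after round $j$ or a later round of the current phase has content tending to $0$ as $j\to\infty$. Outside a set of content zero, the phase therefore stabilizes at every site and ends with no violated constraints. This proves (ii).

For (i), we show by induction that the current stack position at $\one$ is quasilocal after every round. The event that a constraint $(i',\gamma)$ through $\one$ with $i'>i$ is ever violated has content at most $\sum_{i'>i}|D(B_{i'})|w_{i'}$, which is small for large $i$. By \eqref{eq:chains}, outside a further set of small content, the firing of the remaining constraints through $\one$ is determined by the inputs and previous stack positions at a fixed finite set of sites. This gives the step from one round to the next. The preceding paragraph gives the passage to the end of a phase.

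Distinct firings of a constraint produce distinct trees, since the number of nodes with that label differs. This proves the first bound in (iii). Every firing in round $1$ of phase $t$ meets $V_t$, so the tree of any firing in that phase meets $V_t$. The expected number of firings through $\one$ in phase $t$ is thus at most $\sum_T\PP(C_T)|D(C_T)|/N$, summed over the trees that can appear for constraints through $\one$. Since $n\leq e^{\tau n}/\tau$, this is at most $W/(\tau N)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:encoding}}

Let $W$ be as in \eqref{eq:adm}. Choose $\tau\in(0,1)$ with $e^{2\tau}\beta(1+W)\leq k$, put $C\defeq2+W/\tau$, and choose $\alpha\in(0,\tau)$ such that
\begin{equation}\label{eq:alpha}
\alpha C\log k<\min\{\log\beta,\ \rate(\Phi,\beta)-h\}.
\end{equation}
Set $\kappa\defeq\alpha(2\beta/k-1)>0$. Given $\epsilon$, take an integer $N>\max\{1/\alpha,C/\epsilon\}$.

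Let $q$ be the distribution on $\cL$ of a list that is a uniformly random pair with probability $\alpha$ and a uniformly random singleton otherwise. It contains any given letter with probability $(1+\alpha)/k$. Run the algorithm with $N$ phases for the events ``$\phi$ fits,'' $\phi\in\Phi$, with weights $\beta^{-|\phi|}$. For every pattern $\psi$, we have $\Lambda(\psi\text{ fits})\leq\beta^{-|\psi|}$. By Proposition~\ref{prop:MT}, the function $L\defeq\rho(\cdot)(\one)$ is a sampler for $Y_\Phi$.

\begin{claim}
We have $\PP(|L|=2)\geq\kappa$.
\end{claim}

\begin{proof}
The first entry at $\one$ is a pair with probability $\alpha$. Suppose that it is discarded by a constraint of size $n$. In the tree of this firing, the root sees that entry and has no child at $\one$. The entry is a pair containing the required letter with probability $2\alpha/k$. Summing over the trees, this event has probability at most
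\[
\frac{2\alpha}k\Big(\frac{(1+\alpha)(1+W)}k\Big)^{n-1}\leq\frac{2\alpha}k\beta^{1-n}.
\]
The sum over all constraints through $\one$ is at most $2\alpha\beta W/k\leq2\alpha(1-\beta/k)=\alpha-\kappa$.
\end{proof}

We next define the record of phase $t$. Let $E_j$ be the event that $\one$ shows a new entry in round $j$. Then $\PP(E_0)=1/N$, and
\begin{equation}\label{eq:nt}
n_t\defeq\sum_{j\geq1}\PP(E_j)\leq(C-2)/N.
\end{equation}
Every firing in round $j+1$ contains a site that showed a new entry in round $j$. Among these sites, call the one with the largest label its \emph{handle}. For $j=0$, the handle has the largest label in the entire constraint. Let $\ell_j$ be the constraint that fires in round $j+1$ with handle $\one$, or $\varnothing$ if there is none, and let $|\ell_j|$ be the size of its domain, with $|\varnothing|=0$. The shifts of $\ell_0,\ell_1,\dots$ determine all the firings of the phase and their rounds.

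Write $u$ for the label of $\one$. Let $Q$ be $1$ plus the total weight of the constraints through $\one$ in which $\one$ has the largest label, and put $\zeta_t\defeq\int_{E_0}\log_kQ\,d\PP$. We have $1\leq Q\leq k/\beta$, and the mean of $Q$ is $1+\sum_\phi\beta^{-|\phi|}$. Using Jensen's inequality, we get
\begin{equation}\label{eq:zeta}
0\leq\zeta_t\leq\frac{1-\log_k\beta}N\qquad\text{and}\qquad\sum_{t=1}^N\zeta_t\leq1-\frac{\rate(\Phi,\beta)}{\log k}.
\end{equation}

\begin{claim}\label{claim:record}
We have $\sum_{j\geq0}H\big(\ell_j\mid\sigma(u,\ell_0,\dots,\ell_{j-1})\big)\leq(n_t+\zeta_t)\log k$.
\end{claim}

\begin{proof}
The firings in a round are disjoint, so invariance of the measure gives $\int|\ell_j|\,d\PP=\PP(E_{j+1})$. The event $E_j$ belongs to the factor on which $\ell_j$ is conditioned, and $\ell_j=\varnothing$ outside $E_j$. The sum of $\beta^{-|\ell|}$ over the possible values $\ell$ of $\ell_j$ is at most $1+W\leq k/\beta$. For $j=0$ it is at most $Q$, once the labels are given. By Gibbs' inequality, the $j$th term of the sum is at most
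\[
\PP(E_{j+1})\log\beta+\begin{cases}\zeta_t\log k&\text{if }j=0,\\ \PP(E_j)\log(k/\beta)&\text{if }j\geq1.\end{cases}
\]
Adding these bounds proves the claim.
\end{proof}

The expected number of new singletons shown at $\one$ in phase $t$ is $d_t\defeq(1-\alpha)(1/N+n_t)$. For $0\leq t\leq N$, define
\[
a_t\defeq\frac CN+\sum_{t'=t+1}^N\Big(\frac{1-\alpha C}N-\zeta_{t'}\Big).
\]
From \eqref{eq:alpha}, \eqref{eq:nt}, \eqref{eq:zeta}, and the choice of $N$, we obtain
\begin{equation}\label{eq:tape}
1\geq a_0>\dots>a_N=\frac CN,\quad a_0\log k>h,\quad d_t<\frac CN,\quad a_t-(a_{t-1}-d_t)>n_t+\zeta_t.
\end{equation}

\subsubsection*{Encoding}
Let $Z$, $m$, and $R$ be given. From $R$, extract mutually independent i.i.d. functions as follows: a label $u$, a spare stack, and, for each phase $t$ and round $j$, two functions $r_{t,j}$ and $v_{t,j}$. Here $r_{t,j}$ is uniform on $k$, while $v_{t,j}$ is a uniformly random pair with probability $\alpha$ and the symbol $\ast$ otherwise. We run the algorithm at every $z\in Z$, describing the site $\gamma$ by the values of our functions at $\gamma\cdot z$, and we create each entry only when it is about to be shown. Along the way we construct \emph{tapes} $g_t\colon Z\to k$ that vanish outside $\{u<a_t\}$.

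Apply Lemma~\ref{lemma:storage} inside the factor $\sigma(m,u)$, with $\cF=\sigma(u)$, allowing all letters on $\{u<a_0\}$ and only $0$ elsewhere. By \eqref{eq:tape}, this gives a $\sigma(m,u)$-measurable tape $g_0$ such that $m$ is $\sigma(u,g_0)$-measurable.

Suppose that $g_{t-1}$ has been constructed. Partition $[a_{t-1}-d_t,a_{t-1})$ into intervals $I_j$ of lengths $(1-\alpha)\PP(E_j)$. In round $j$ of phase $t$, regard $E_j$ as a subset of $Z$ and put $E_j'\defeq E_j\cap\{v_{t,j}=\ast\}$. As verified below, the run so far has the same distribution as a run on a random input, so $\nu(E_j')$ is the length of $I_j$. Choose a $\sigma(u,E_j')$-map $\theta_j\colon E_j'\to\{u\in I_j\}$, and let the new entry be
\[
\{r_{t,j}+g_{t-1}\circ\theta_j\bmod k\}\ \text{ on }E_j',\qquad\qquad v_{t,j}\ \text{ on }E_j\setminus E_j'.
\]
At the end of the phase, let $g_t$ agree with $g_{t-1}$ on $\{u<a_{t-1}-d_t\}$. Define it on $\{a_{t-1}-d_t\leq u<a_t\}$ so that all the functions $\ell_j$ of this phase are $\sigma(u,g_t)$-measurable. This is possible by Claim~\ref{claim:record}, \eqref{eq:tape}, and Lemma~\ref{lemma:storage}, applied inside the factor $\sigma(u,\ell_0,\ell_1,\dots)$.

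Everything constructed before round $j$ of phase $t$ is independent of $\sigma(r_{t,j},v_{t,j})$, and $\theta_j$ does not involve $r_{t,j}$. So, conditionally on the past, the new entries at the different sites are independent with distribution $q$. At any moment, complete the entries shown so far at each site by its spare stack. We claim that, given the labels, all entries of the resulting stacks are independent with distribution $q$. To see this, prescribe values for finitely many stack positions. For each of these positions that has been filled, take the indicator that it has its prescribed value, divided by the $q$-probability of that value. The product of these ratios is a bounded martingale starting at $1$. Its mean is therefore still $1$ after any number of rounds or phases, and also after the spare stacks are appended, which proves the claim.

By induction, the run has the distribution asserted above. The labels and completed stacks at the end of phase $N$ define an i.i.d. function $\omega\colon Z\to\Omega$, and our run is the run of the algorithm on $\pi_\omega$. Put $g\defeq g_N$, so that $\nu(g\neq0)\leq C/N<\epsilon$.

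\subsubsection*{Decoding}
Let $s$ be a selection of $L\circ\pi_\omega$, and call a function \emph{known} if it is $\sigma(R,g,s)$-measurable. We show by downward induction on $t$ that $g_t$ is known, together with a selection $s_t$ of the lists shown by the active sites at the end of phase $t$. For $t=N$, take $s_N\defeq s$.

If $g_t$ is known, then so are all firings of phase $t$ and their rounds, and hence the sets $E_j'$ and the maps $\theta_j$. We then know an element of each list shown at any time during the phase. Indeed, if the list was discarded, it contains the letter prescribed by the constraint that discarded it, and otherwise it contains the value of $s_t$. For the lists inherited from phase $t-1$, this defines $s_{t-1}$. For the singletons created on $E_j'$, it determines $r_{t,j}+g_{t-1}\circ\theta_j$ modulo $k$, and so $g_{t-1}$ is known on $\{u\in I_j\}$. On $\{u<a_{t-1}-d_t\}$ it equals $g_t$. This completes the induction. In particular, $g_0$ is known, and therefore so is $m$. \qed

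\subsection{Proof of Lemma~\ref{lemma:minimal}}

\begin{claim}\label{claim:syndetic}
Let $L\colon\Omega^\Gr\to\cL$ be a sampler for $Y$, and let $U\subseteq\cL^\Gr$ be clopen with $\PP(\pi_L\in U)>0$. Let $S\subseteq\Gr$ be infinite and let $\epsilon>0$. Then, for some finite $F\subset S$, the subshift
\[
Y'\defeq\{y\in Y:(F\gamma\cdot y)\cap U\neq\varnothing\text{ for all }\gamma\in\Gr\}
\]
has a sampler $L'\colon(\Omega\times\Omega')^\Gr\to\cL$, for some $\Omega'$, with $\PP(L'\neq L)<\epsilon$.
\end{claim}

\begin{proof}
Let $E\defeq\{\pi_L\notin U\}$ and write $\PP(E)=1-3\eta$, where $\eta>0$. By quasilocality, $E$ differs from a local event of probability less than $1-2\eta$ by a set of content less than $\eta$. Hence we may fix $\tau>0$ so small that \eqref{eq:sampler} holds with $3\tau$ and $c_{3\tau}(E)<1$. Choose a local function $f$, depending on a nonempty finite set $K$ of sites, with $c_{3\tau}(L\neq f)<\epsilon/3$.

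Cover $E$ by local events of total $3\tau$-cost $\theta<1$. Given $n$, retain finitely many of them so that the others have total cost less than $n^{-2}$, and let $D$ be the union of the retained domains. Choose $F\subset S$ of size $n$ with the sets $D\delta$, $\delta\in F$, disjoint. Costs multiply when events with disjoint domains are intersected, so
\[
c_{3\tau}(E_F)\leq\theta^n+1/n,\qquad\text{where}\qquad E_F\defeq\bigcap_{\delta\in F}\delta^{-1}\cdot E.
\]
For large $n$, we can therefore cover $E_F$ by local events $B_i$ of total $3\tau$-cost less than $\tau\min\{\tau,\epsilon/(3|K|)\}$.

Apply Proposition~\ref{prop:MT} to these events, with $(A,q)=(\Omega,p)$, $N=1$, and $w_i\defeq\PP(B_i)e^{2\tau|D(B_i)|}$. Here $W\leq\min\{\tau,\epsilon/(3|K|)\}$, so $\Lambda(B)$ is at most the $2\tau$-cost of $B$, and the hypothesis holds. Regard the first entries of the stacks as the original input of $L$, and put $L'\defeq L\circ\rho$. Part (ii) of the proposition gives
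\[
c_\tau(\rho^{-1}E_F)=0\qquad\text{and}\qquad c_\tau(\rho^{-1}E')\leq c_{3\tau}(E')\quad\text{for every set }E'\subseteq\Omega^\Gr.
\]
Local functions of $\rho$ are $\tau$-quasilocal by part (i). It follows that $L'$ satisfies \eqref{eq:sampler} for $Y'$. Finally,
\[
\PP(L'\neq L)\leq\PP(L\circ\rho\neq f\circ\rho)+\PP(f\circ\rho\neq f)+\PP(f\neq L)<\epsilon/3+|K|W+\epsilon/3\leq\epsilon.\qedhere
\]
\end{proof}

Call a subshift of $\cL^\Gr$ \emph{hereditary} if it is closed under replacing lists by nonempty sublists. We may assume that $\Gr\in\cS$. Enumerate the pairs $(\psi_n,S_n)$ consisting of a pattern and a member of $\cS$, listing each pair infinitely often. Starting from $Y_0\defeq Y_\Phi$ and $L_0\defeq L$, we construct hereditary subshifts $Y_0\supseteq Y_1\supseteq\cdots$ and samplers $L_n$ for $Y_n$ with $\PP(L_{n+1}\neq L_n)<2^{-n-2}\epsilon$.

If $\psi_n$ fits $\pi_{L_n}$ with probability zero, change nothing. Otherwise, mark the sites independently with a small positive probability. Consider each marked $\gamma$ such that $\psi_n$ fits $\gamma\cdot\pi_{L_n}$ and $(\dom\psi_n)\gamma$ is disjoint from $(\dom\psi_n)\gamma'$ for every other marked $\gamma'$. For each such $\gamma$, shrink the lists on $(\dom\psi_n)\gamma$ to the singletons prescribed by $\psi_n$. This is a local rule that only shrinks lists, so it yields another sampler for $Y_n$, as close to $L_n$ as we wish. The new sampler gives positive probability to
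\[
U_n\defeq\{y\in\cL^\Gr:y(\delta)=\{\psi_n(\delta)\}\text{ for all }\delta\in\dom\psi_n\}.
\]
Apply Claim~\ref{claim:syndetic} to it, with $U_n$ and $S_n$, to obtain $F_n\subset S_n$, $Y_{n+1}$, and $L_{n+1}$. The subshift $Y_{n+1}$ is again hereditary.

The coordinates added in all these steps can be generated by one uniform element of $[0,1]$ at each site. By the Borel--Cantelli lemma, $L_n$ is almost surely eventually constant. Let $L'$ be the limit. Then $\PP(L'\neq L)<\epsilon$, each pattern $\psi$ fits $\pi_{L'}$ with probability at most $\beta^{-|\psi|}$, and $\pi_{L'}\in\bigcap_nY_n$ almost surely.

Let $X'$ be the set of all $x\in k^\Gr$ each of whose finite restrictions fits $\pi_{L'}$ with positive probability. It is a subshift of $X_\Phi$. As there are countably many patterns, almost surely every $x$ that fits $\pi_{L'}$ belongs to $X'$, and in particular $X'\neq\varnothing$.

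Finally, let $\psi$ be a restriction of a point of $X'$, let $S\in\cS$, and let $x\in X'$. The pattern $\psi$ fits $\pi_{L_n}$ with positive probability for all large $n$, so the pair $(\psi,S)$ was treated at some step $n$. The restriction of $x$ to $(\dom\psi)F_n$ fits some $y\in Y_{n+1}$, and $\delta\cdot y\in U_n$ for some $\delta\in F_n\subset S$. This forces $\psi\subset\delta\cdot x$. Hence $S\cdot x$ is dense in $X'$, and taking $S=\Gr$ shows that $X'$ is minimal. \qed

\end{document}
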